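# Nonparametric maximum likelihood and the universality of Chernoff's distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernoff's distribution is expected to be a universal limit for nonparametric maximum likelihood estimators (MLEs) in inverse problems, but for estimators without an explicit representation this has been established one model at a time. We prove it for general mixture models in which the likelihood of one observation, as a process in the hidden variable, has a locally Brownian covariance. The likelihood ratio statistic then has the same parameter-free limit as for current status data. We also give a necessary and sufficient condition for the "working hypothesis" of Groeneboom and Wellner to hold in mean square. In the incubation time model the condition says that the exposure time has no atom below the maximal incubation time. Other applications are incubation with non-uniform infection times and random change points in white noise.

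## 1. Introduction

A hidden variable $X$ has an unknown distribution function $F_0$ on $[0,M]$. Given $X=x$, an observation $Y$ has a known density $k(y|x)$ with respect to a $\sigma$-finite measure $\mu$. Put
$$p_F(y)=\int k(y|x)\,dF(x),\qquad p_0=p_{F_0}.$$
Let $P$ be the law of $Y$ and $\mathbb P_n$ the empirical measure of $n$ independent observations. An MLE $\hat F_n$ is any distribution function on $[0,M]$ that maximizes
$$\ell_n(F)=\mathbb P_n\log(p_F/p_0).$$

The incubation time model is an example. There one observes an exposure time $E$ and the time $S=U+X$ at which symptoms start, where the infection time $U$ is uniform on $[0,E]$. If $E$ stays away from zero and has a smooth density, Groeneboom [5] proves that $n^{1/3}\{\hat F_n(t)-F_0(t)\}$ converges to a multiple of Chernoff's variable
$$\mathbb C=\operatorname*{argmin}_z\{W(z)+z^2\},$$
where $W$ is two-sided Brownian motion. He expects this limit to be universal in such problems, and expects a proof to be hard.

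The expectation goes back to the *working hypothesis* of Groeneboom and Wellner [9]. It says that the MLE behaves like the estimator obtained from one convex minorant step started at $F_0$. For separated interval censoring, case 2, the one-step estimator was analyzed in [16] and the MLE in [3]. The proofs in [3] and [5] show that certain "off-diagonal terms" are negligible, by studying integral equations whose coefficients contain $\hat F_n$. This has to be redone for each model; see [4] and [6]. The general theorems in [1] and [17] concern, respectively, likelihoods in which an observation involves one value of the monotone function, and slopes of explicit cusum diagrams. They do not apply here.

The hypothesis is also not believed to hold always. For a fixed exposure time, Groeneboom and Jongbloed [8] give simulations and asymptotic arguments against it.

We show that the matter is decided by the covariance of the process
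$$Z(x)=k(Y|x)/p_0(Y).$$
Suppose that, informally,
$$\operatorname{cov}\{dZ(x),dZ(x')\}=c(x)\,\delta(x-x')\,dx\,dx'+N(dx,dx').$$
The first term is characteristic of change-point problems [10]. Under regularity and identifiability conditions we obtain three results.

* If $N$ has a density, the MLE has a Chernoff limit whose scale depends on the model only through $c(t)$ (Theorem 4.1).
* The likelihood ratio statistic then has the limit found by Banerjee and Wellner [2] for current status data (Theorem 5.1).
* For general $N$, the working hypothesis holds in mean square if and only if the increments of $Z$ over short intervals are asymptotically uncorrelated, in a sense made precise in Theorem 6.1.

The kernel need not be monotone, a convolution kernel, or of bounded variation. No integral equation has to be solved. Instead we show that $n^{1/3}(\hat F_n-F_0)$ tends to zero weakly in $L_2$, which makes the off-diagonal terms negligible.

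Section 2 characterizes the MLE and Section 3 gives its global rate. Sections 4 to 6 contain the three results, and Section 7 the applications. The longer proofs are in the Appendix.

Throughout, $k$ is jointly measurable and upper semicontinuous in $x$, and $F_0$ has a bounded density $f_0$ which is continuous and positive on $(0,M)$. We write
$$h=n^{-1/3},\qquad \phi=F-F_0,\qquad \hat\phi=\hat F_n-F_0,\qquad R_F=p_F/p_0-1=\int Z\,d\phi .$$
The norm and inner product of $L_2[0,M]$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The constant $C$ may change from line to line. Outer probability is used where needed.

## 2. Characterization of the unrestricted and the restricted MLE

For $F$ with $\ell_n(F)>-\infty$, define
$$D_F(x)=\mathbb P_n\{k(\cdot|x)/p_F\}=\mathbb P_n\{Z(x)/(1+R_F)\}.$$
The MLE satisfies $D_{\hat F_n}\le1$, with equality on its support [12].

Fix $t\in(0,M)$. For $0<\theta<1$ define the profile log likelihood
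$$\Lambda_n(\theta)=\max\{\ell_n(F):F(t-)\le\theta\le F(t)\}.$$
The restriction says that $F=\theta F_-+(1-\theta)F_+$, for distributions $F_-$ on $[0,t]$ and $F_+$ on $[t,M]$. The maximum is attained by compactness and upper semicontinuity, and $\Lambda_n$ is finite and concave. As in [7], we describe the maximizer by Lagrange multipliers.

**Lemma 2.1.** *Let $F$ attain $\Lambda_n(\theta)$, and put $\lambda_-=\max_{[0,t]}D_F$ and $\lambda_+=\max_{[t,M]}D_F$. Then $D_F=\lambda_\pm$ on the support of $F_\pm$, we have $\theta\lambda_-+(1-\theta)\lambda_+=1$, and $\lambda_--\lambda_+$ is a supergradient of $\Lambda_n$ at $\theta$.*

*Proof.* For $x\ge t$, replace $F_+$ by $(1-s)F_++s\delta_x$ and differentiate at $s=0$. This gives $D_F(x)\le\int D_F\,dF_+$. Hence the closed set $\{x\ge t:D_F(x)=\lambda_+\}$ has $F_+$-measure one. The argument for $F_-$ is the same. The second assertion is the identity $\int D_F\,dF=1$. Finally, if $F'$ satisfies the restriction for $\theta'$, concavity gives
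$$\ell_n(F')-\ell_n(F)\le\int D_F\,d(F'-F)\le(\theta'-\theta)(\lambda_--\lambda_+).\qquad\square$$

## 3. Regularity conditions and the global rate of the MLE

**Definition 3.1.** A closed interval $J\subset[0,M]$ is *regular* if there are a set $G$ of observations and a finite $p\ge2$ such that:

1. $Z$ is constant on $J$ when $Y\notin G$.
2. $V=1_G\{1+\sup Z+\|Z\|_{p\text{-var}}\}$ has finite moments of all orders. The supremum and the $p$-variation norm are taken over $[0,M]$.
3. $P\{1_G\operatorname{osc}(Z;[a,b])^m\}\le C(b-a)$ for $[a,b]\subset[0,M]$ and $m=2,4$.
4. $P\{1_G(\int Z\,d\psi)^4\}\le C\int\psi^4$ for every difference $\psi$ of two distribution functions on $[0,M]$.

For $m=2$, part 3 is the envelope condition of cube root asymptotics [11]. The set $G$ allows us to disregard observations, such as very early onset times, which have large likelihood ratios only near the ends of $[0,M]$. We use two conditions.

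**(C1)** Every closed interval in $(0,M)$ is regular.

**(C2)** $\sup\{\ell_n(F)+\|\phi\|^2:\ \ell_n(F)\ge0\}=O_p(h^2)$.

Condition (C2) is the usual global cube root rate. It can be checked in two ways. Let $H$ be the Hellinger distance, and let $\bar{\mathcal F}$ be the set of all averages $(F+F_0)/2$.

**Theorem 3.1.** *Each of the following implies (C2).*

*(a) The class $\{p_F:F\in\bar{\mathcal F}\}$ has Hellinger bracketing entropy $O(1/\delta)$ at scale $\delta$, and $\|\phi\|\le CH(p_F,p_0)$ for $F\in\bar{\mathcal F}$.*

*(b) The interval $[0,M]$ is regular, $\inf f_0>0$, and $\|\phi\|^2\le C\,PR_F^2$ for all $F$.*

## 4. Asymptotic distribution of the MLE

We assume that, for $[a,b]\subset(0,M)$ and $[a',b']\subset[0,M]$,
$$P\bigl[\{Z(b)-Z(a)\}\{Z(b')-Z(a')\}\bigr]=\int_{[a,b]\cap[a',b']}c+N([a,b]\times[a',b']).\tag{4.1}$$
Here $c$ is continuous and positive on $(0,M)$. For each closed interval $J\subset(0,M)$, $N$ is a finite signed measure on $J\times[0,M]$, and $|N|(A\times A)=o(|A|)$ uniformly over intervals $A\subset J$ as their length $|A|$ tends to zero. In this section we also assume:

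**(C3)** $N$ has a density $K$, and $x\mapsto K(x,\cdot)$ is continuous from $(0,M)$ to $L_2[0,M]$.

**(C4)** With $K\psi(x)=\int K(x,x')\psi(x')\,dx'$, the only solution of $c\psi+K\psi=0$ in $L_2[0,M]$ is $\psi=0$.

The operator $c+K$ is the information operator, so (C4) is an identifiability condition.

For a closed interval $J\subset(0,M)$, the *one-step estimator* $\tilde F_{n,J}$ maximizes
$$\mathbb P_nR_F-\tfrac12\int c\,\phi^2$$
over the distributions which coincide with $F_0$, as measures, outside $J$. This is a weighted isotonic regression. It is the "toy estimator" of [9], with the deterministic weights $c$.

**Theorem 4.1.** *Let (4.1) and (C1)–(C4) hold. Then, for every $t\in(0,M)$ and every choice of the MLE,*
$$n^{1/3}\{\hat F_n(t)-F_0(t)\}\ \xrightarrow{d}\ \{4f_0(t)/c(t)\}^{1/3}\,\mathbb C .$$
*Moreover, $\hat F_n(t)-\tilde F_{n,J}(t)=o_p(n^{-1/3})$ if $t$ is an interior point of $J$.*

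**Remark 4.1.** Suppose that $[0,M]$ is regular, that $\inf f_0>0$, and that (4.1), the assumptions on $c$ and (C3) hold on the closed interval. Then $K$ is compact, so (C4) makes the nonnegative operator $c+K$ invertible. By Theorem 3.1(b), condition (C2) is then automatic.

## 5. Confidence intervals for the distribution function

The constant $c(t)$ can be complicated, but inference does not require it.

**Theorem 5.1.** *Under the conditions of Theorem 4.1,*
$$2n\{\ell_n(\hat F_n)-\Lambda_n(F_0(t))\}\ \xrightarrow{d}\ \mathbb D,$$
*where $\mathbb D$ has the limit law found in [2] for the current status model. This law does not depend on $k$, $F_0$ or $t$.*

So the set of $\theta$ for which $2n\{\ell_n(\hat F_n)-\Lambda_n(\theta)\}$ does not exceed a quantile of $\mathbb D$ is an asymptotic confidence interval for $F_0(t)$. Fixing $\theta$ and varying $t$ gives a confidence set for the $\theta$-quantile. Unlike the smoothed bootstrap intervals of [5], these sets need no bandwidths.

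## 6. A necessary and sufficient condition for the working hypothesis

We now drop (C3), so that $N$ may be singular. Let $N$ be symmetric, with
$$|N|(B\times[0,M])\le C|B|\quad\text{for Borel sets }B.\tag{6.1}$$
Then $\langle g,K\psi\rangle=\iint g(x)\psi(x')\,dN$ defines a bounded operator $K$ on $L_2[0,M]$. In place of (C4) and (C2) we assume
$$\|g\|^2\le C\langle g,cg+Kg\rangle\quad\text{for }g\in L_2\text{ with compact support in }(0,M),\tag{6.2}$$
$$\mathbb E\{\ell_n(\hat F_n)+\|\hat\phi\|^2\}=O(h^2),\qquad \inf_J\limsup_n h^{-2}\,\mathbb E\|\hat\phi1_{J^c}\|^2=0,\tag{6.3}$$
where $J$ runs over the closed intervals in $(0,M)$. The last condition says that the error does not concentrate at the endpoints. Define
$$\rho(r)=r^{-3}\iint_{\mathbb R^2}N([x,x+r]\times[x',x'+r])^2\,dx\,dx'.$$
Roughly, $\rho(r)$ sums the squared covariances of one rescaled increment of $Z$, over a cell of length $r$, with all the others, and averages this sum over the cells.

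**Theorem 6.1.** *Let (C1), (4.1) and (6.1)–(6.3) hold. The following are equivalent.*

1. *$\|(\hat F_n-\tilde F_{n,J})1_J\|=o_p(n^{-1/3})$ for every closed interval $J\subset(0,M)$.*
2. *$\rho(r)\to0$ as $r\downarrow0$.*

## 7. The incubation time model and other examples

Let the exposure time $E$ take values in $[\varepsilon,\infty]$, where $\varepsilon>0$, and have distribution $F_E$. Given $E=e$, let the infection time $U$ have a known positive density $q_e$ on $[0,e]$. We assume that $\log q_e$ is Lipschitz on $[0,e]$, uniformly in $e$. This includes the densities proportional to $\exp(\gamma u)$ which arise in a growing epidemic. The incubation time $X$ is independent of $(E,U)$, and we observe $E$ and $S=U+X$. Thus $k(e,s|x)=q_e(s-x)$ and $d\mu=dF_E(e)\,ds$.

**Theorem 7.1.** *Suppose that the restriction of $F_E$ to $(0,M)$ has a square integrable density. Then the conclusions of Theorems 4.1 and 5.1 hold, with*
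$$c(t)=\int\Bigl\{\frac{q_e(0)^2}{p_0(e,t)}+\frac{q_e(e)^2}{p_0(e,t+e)}\Bigr\}\,dF_E(e),\tag{7.1}$$
*where the second term is omitted for $e=\infty$.*

For $q_e=1/e$ this is the constant $c_E$ of [5], and no smoothness or positivity of the exposure density is needed. In that case $M$ need not be known, since moving mass from $(M,\infty)$ to $M$ does not decrease the likelihood. Using the closed intervals $[S-E,S]$ instead of half-open ones almost surely leaves the maximal likelihood unchanged. The case $E=\infty$ is ordinary deconvolution, for which a Chernoff limit was conjectured in [9].

**Theorem 7.2.** *Let $q_e=1/e$, and let $F_E$ be any distribution on $[\varepsilon,\infty)$. Then statement 1 of Theorem 6.1 holds if and only if $F_E$ has no atom in $(0,M)$.*

For $E\equiv1$ the working hypothesis therefore holds exactly when $M\le1$. This is the dichotomy noticed in [8].

In the last example the kernel has no jumps and is nowhere differentiable. We monitor a noisy marker whose drift changes at time $X$:
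$$Y_s=\beta(s-X)_++B_s,\qquad 0\le s\le M.$$
Here $B$ is a Brownian motion independent of $X$, and $\beta\ne0$ is known.

**Theorem 7.3.** *If $\inf f_0>0$, the conclusions of Theorems 4.1 and 5.1 hold in this model, with $c(t)=\beta^2PZ(t)^2$.*

## 8. Conclusion

In the models considered here, the Chernoff limit and the pivotal likelihood ratio limit follow from the covariance structure of $Z$. The working hypothesis fails precisely when short increments of $Z$ at different locations remain correlated.

We have assumed compact support and finite local information, so the non-separated case is not covered. Theorem 6.1 concerns equivalence with the one-step estimator in mean square. When this equivalence fails, we have not identified the limit distribution.

## 9. Appendix

### 9.1. Three general lemmas

**Lemma 9.1.** *Let $\eta=\|\phi\|_\infty$ and $\zeta_u=Z(F^{-1}(u))-Z(F_0^{-1}(u))$, so that $R_F=\int_0^1\zeta_u\,du$. Then*
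$$\eta^3/3\le\int\phi^2\,dF_0=\int_0^1\{F_0(F^{-1}(u))-u\}^2\,du,\tag{9.1}$$
$$\int_0^1|\zeta_u|^p\,du\le2\eta\,\|Z\|_{p\text{-var}}^p,\tag{9.2}$$
$$\int_{\mathbb R}\{\phi(x+s)-\phi(x)\}^2dx\le Cs(s+\|\phi\|),\qquad s>0.\tag{9.3}$$

*Proof.* If $\phi(x)=a>0$, then $\phi(x')\ge a-\{F_0(x')-F_0(x)\}$ for $x'\ge x$, and $F_0(x)+a\le1$. Integrating, and treating $a<0$ symmetrically, gives the inequality in (9.1). Both integrals in (9.1) equal the integral of $2|u-v|$ over the region between the diagonal and the graph of $F\circ F_0^{-1}$.

Inequality (9.2) is of Young's type [19]. Both points in $\zeta_u$ lie in the interval $\{x\in[0,M]:|F_0(x)-u|\le\eta\}$. For $u\in u_0+2\eta\mathbb Z$ these intervals do not overlap. Sum over this lattice and integrate over $u_0\in[0,2\eta]$.

For (9.3), put $d(u)=|F_0(F^{-1}(u))-u|$. The integral of $\{F(x+s)-F(x)\}^2$ is at most $s$ times the area of $\{(u,u'):|F^{-1}(u)-F^{-1}(u')|\le s\}$. On this set $|u-u'|\le Cs+2\max\{d(u),d(u')\}$. Its area is therefore at most $C(s+\|\phi\|)$, by (9.1). The contribution of $F_0$ is $O(s^2)$. $\square$

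The next lemma contains all that we need about the nonlinearity of the likelihood.

**Lemma 9.2.** *Let $J$ be regular and $L>0$. There are numbers $\epsilon_n\to0$ such that, with probability tending to one,*
$$|D_F(b)-D_F(a)-\mathbb P_n\zeta+P\zeta R_F|\le\epsilon_nh(h+|b-a|),\qquad \zeta=Z(b)-Z(a),$$
*for all $a,b\in J$ and all $F$ with $\|\phi\|\le Lh$ and $\ell_n(F)>-\infty$.*

*Proof.* Put $\tau=1/(50p)$, $\kappa=1/(5p)$ and $G_n=G\cap\{V\le n^\tau\}$. With probability tending to one, no observation falls in $G\setminus G_n$. This set contributes $o(1/n)$ to $P\zeta R_F$, and $\zeta=0$ outside $G$. So we may multiply all functions by $1_{G_n}$, and we do so without changing the notation. By (9.1), $\eta\le Cn^{-2/9}$. By (9.2), for large $n$,
$$R_F^2\le\int_0^1\zeta_u^2\,du\le n^{-2\kappa}.\tag{9.4}$$

Consider the functions $f=\zeta_1\zeta_2$ and $f=|\zeta_1|\zeta_2\zeta_3$, where now the factors are increments of $Z$ over arbitrary subintervals of $[0,M]$. With probability tending to one, all of them satisfy
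$$|(\mathbb P_n-P)f|\le C(n^{-1}\log n\,Pf^2)^{1/2}+n^{-9/10}.\tag{9.5}$$
To see this, round the endpoints to a grid of mesh $Mn^{-5}$. This changes $f$ by at most $n^{2\tau}$ times a sum of six oscillations over grid cells, each with second moment $O(n^{-5})$. There are polynomially many rounded functions and oscillations, all bounded by $n^{3\tau}$. Bernstein's inequality and a union bound give (9.5).

The quantity to be bounded equals
$$-(\mathbb P_n-P)\zeta R_F+\mathbb P_n\{\zeta R_F^2/(1+R_F)\}.$$
Write $\zeta R_F=\int\zeta\zeta_u\,du$ and $|\zeta|R_F^2=\iint|\zeta|\zeta_u\zeta_v\,du\,dv$. Apply (9.5) under the integrals, then Jensen's inequality and (9.4). Since $P\zeta^2\le C|b-a|$, we get
$$|(\mathbb P_n-P)\zeta R_F|+\bigl|(\mathbb P_n-P)|\zeta|R_F^2\bigr|\le Cn^{-\kappa}(|b-a|\log n/n)^{1/2}+2n^{-9/10}.$$
By part 4 of Definition 3.1,
$$P|\zeta|R_F^2\le C|b-a|^{1/2}\eta\|\phi\|\le Cn^{-1/18}(|b-a|/n)^{1/2}.$$
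It remains to note that $(|b-a|/n)^{1/2}\le h(h+|b-a|)$ and $n^{-9/10}=o(h^2)$. $\square$

In the settings of Sections 4 and 6, (4.1) and Fubini's theorem give $P\zeta R_F=-\int_a^b(c\phi+K\phi)$. So, with the same uniformity,
$$D_F(b)-D_F(a)=\mathbb P_n\{Z(b)-Z(a)\}+\int_a^b(c\phi+K\phi)+o_p(1)\,h(h+|b-a|).\tag{9.6}$$

**Lemma 9.3.** *Let $J$ be regular. Then $PZ=1$ on $J$ and, for $x\in J$,*
$$\mathbb E\sup_{x'\in J,\ |x'-x|\le s}|\mathbb P_n\{Z(x')-Z(x)\}|^2\le Cs/n.\tag{9.7}$$
*The variables*
$$M_n(x)=\sup_{x'\in J}\frac{|\mathbb P_n\{Z(x')-Z(x)\}|}{h(h+|x'-x|)}$$
*satisfy $\mathbb EM_n(x)^2\le C$. If $\inf_Jf_0>0$ and $F$ coincides with $F_0$ outside $J$, then*
$$|\mathbb P_nR_F|\le Ch\,\|M_n1_J\|\,(h+\|\phi\|).\tag{9.8}$$

*Proof.* We have $PZ(x)=\int_{p_0>0}k(y|x)\,d\mu=1$ for almost every $x$, and $PZ$ is continuous on $J$. The class in (9.7) has an envelope of $L_2(P)$-norm $C\sqrt s$ and is covered by $O(\delta^{-2})$ brackets of size $\delta\sqrt s$. So (9.7) follows from the bracketing maximal inequality and its second moment version [15, Theorems 2.14.2 and 2.14.5]. Summation over $s=2^jh$ gives the bound for $M_n$. For (9.8), use
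$$|\mathbb P_n\zeta_u|\le M_n(F_0^{-1}(u))\,h\,\{h+|F^{-1}(u)-F_0^{-1}(u)|\},\qquad u\in F_0(J),$$
followed by the Cauchy–Schwarz inequality and (9.1). $\square$

### 9.2. Proof of Theorem 3.1

(a) We use the following result, from [18, Theorem 1] and [13, Corollary 7.5]. Consider a class of densities containing $p_0$, with Hellinger bracketing entropy $O(1/\delta)$. For $\delta\ge Ch$, outside an event of probability $C\exp(-n\delta^2/C)$, every $p$ in the class with $\mathbb P_n\log(p/p_0)\ge0$ satisfies $H(p,p_0)\le\delta$ and $\mathbb P_n\log(p/p_0)\le\delta^2$.

Since $\ell_n(F)\le2\ell_n((F+F_0)/2)$, condition (C2) follows. We also find that
$$h^{-2}\{\ell_n(\hat F_n)+H^2(p_{(\hat F_n+F_0)/2},p_0)\}\ \text{ has bounded moments of all orders.}\tag{9.9}$$

(b) With $F_s=F_0+s\phi$ we have
$$\ell_n(F)=\int_0^1\!\!\int_0^1\{D_{F_s}(F^{-1}(u))-D_{F_s}(F_0^{-1}(u))\}\,du\,ds .$$
Since $\int_0^1|F^{-1}-F_0^{-1}|=\int|\phi|$, Lemma 9.2 gives
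$$\ell_n(F)=\mathbb P_nR_F-\tfrac12PR_F^2+o_p(h^2),$$
uniformly for $\|\phi\|\le Lh$. By (9.8), this is at most $O_p(h^2)$. If $L$ is large, it is negative for all $F$ with $\|\phi\|=Lh$, with probability close to one. By concavity it is then also negative when $\|\phi\|>Lh$. $\square$

### 9.3. The local problem and the one-step estimator

In this subsection we assume only (C1) and (4.1). For $t\in(0,M)$ put
$$\mathbb X(z)=\sqrt{c(t)}\,W(z)+\tfrac12c(t)f_0(t)z^2,$$
$$\Xi(a)=\inf_{z\ge0}\{\mathbb X(z)-ac(t)z\}-\inf_{z\le0}\{\mathbb X(z)-ac(t)z\}.$$
Almost surely $\liminf_{z\downarrow0}W(z)/z=-\infty$, so the first infimum is never attained at zero. Hence $\Xi$ is continuous and strictly decreasing, from $+\infty$ to $-\infty$. Let $a^*$ be its zero.

We have $a^*>a$ exactly when all minimizers of $\mathbb X(z)-ac(t)z$ are negative. Put $\sigma=\{4/(c(t)f_0(t)^2)\}^{1/3}$. By stationarity of increments and Brownian scaling, the minimizer is distributed as $a/f_0(t)+\sigma\mathbb C$. Since $\mathbb C$ is symmetric,
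$$a^*\overset d=\{4f_0(t)/c(t)\}^{1/3}\,\mathbb C.\tag{9.10}$$
The substitution $z=\sigma z'$, $a=(c(t)\sigma)^{-1/2}a'$ shows that the law of $\int_0^{a^*}\Xi(a)\,da$ does not depend on $c(t)$ or $f_0(t)$.

Let $t_n\to t$, where $t$ is interior to a closed interval $J\subset(0,M)$. For $x=t_n+hz\in J$ define
$$W_n(z)=-h^{-2}\mathbb P_n\{Z(x)-Z(t_n)\},\qquad \Gamma_n(z)=h^{-1}\int_{t_n}^xc,$$
$$\mathbb X_n(z)=W_n(z)+h^{-2}\int_{t_n}^xc\,\{F_0-F_0(t_n)\}.$$
For a remainder function $\mathcal R$, let
$$\Xi_n(a,\mathcal R)=\inf_{z\ge0}(\mathbb X_n-\mathcal R-a\Gamma_n)-\inf_{z\le0}(\mathbb X_n-\mathcal R-a\Gamma_n).$$
We call a family of remainders *small* if $|\mathcal R(z)|\le o_p(1)(1+|z|)$, uniformly in $z$ and over the family.

**Lemma 9.4.**

1. *$(W_n,\Xi_n(\cdot,0))$ converges in distribution to $(\sqrt{c(t)}\,W,\Xi)$, uniformly on compacta. For small remainders, $\Xi_n(a,\mathcal R)-\Xi_n(a,0)=o_p(1)$, uniformly for bounded $a$.*
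2. *If $\Xi_n(a_n,\mathcal R_n)=0$ with $\mathcal R_n$ small, then $a_n\xrightarrow{d}a^*$, jointly with the convergence in part 1.*
3. *Let $\theta=F_0(t_n)+ha$, and let $x_-\le t_n\le x_+$ be points of $J$. Let $F(t_n-)\le\theta\le F(t_n)$ and $F=\theta$ on $[x_-,x_+)$. Suppose that a function $D$ on $J$ satisfies*
$$D(x)-D(t_n)=\mathbb P_n\{Z(x)-Z(t_n)\}+\int_{t_n}^xc\phi+h^2\mathcal R(z),$$
*and attains its maxima over $x\le t_n$ and $x\ge t_n$ at $x_-$ and $x_+$. Then $D(x_-)-D(x_+)=h^2\Xi_n(a,\mathcal R)$.*

*Proof.* The covariances of $W_n$ converge by (4.1). Part 3 of Definition 3.1 gives the Lindeberg condition ($m=4$) and the bracketing condition ($m=2$) of the central limit theorem for classes changing with $n$ [14, Theorem 19.28]. So $W_n$ and $\mathbb X_n$ converge. Moreover,
$$\mathbb X_n(z)\ge z^2/C-M_n(t_n)(1+|z|),\qquad |\Gamma_n(z)|\le C|z|.$$
For bounded $a$, the infima may therefore be restricted to $|z|=O_p(1)$. This proves part 1.

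If $a_n>0$, the infimum over $z\le0$ is bounded below by $-O_p(1)$, and the infimum over $z\ge0$ is at most $O_p(1)-a_n\Gamma_n(1)$. The case $a_n<0$ is symmetric. So $a_n=O_p(1)$, and part 2 follows because $\Xi$ has a unique zero.

In part 3 we have
$$h^{-2}\{D(x)-D(t_n)\}=-(\mathbb X_n-\mathcal R-a\Gamma_n)(z)+h^{-2}\int_{t_n}^xc\,(F-\theta).$$
The last term is nonnegative on both sides of $t_n$ and vanishes at $x_\pm$. Hence $h^{-2}\{D(x_\pm)-D(t_n)\}$ is minus the corresponding infimum. $\square$

Write $\tilde F=\tilde F_{n,J}$ and $\tilde\phi=\tilde F-F_0$. Define
$$\tilde D(x)=\mathbb P_nZ(x)+\int_{\min J}^xc\tilde\phi+\text{constant},\qquad x\in J,$$
with the constant chosen so that $\max_J\tilde D=1$. As in Lemma 2.1, $\tilde D=1$ on the support of the restriction of $\tilde F$ to $J$.

**Lemma 9.5.** *We have $\sup_{n,x}\mathbb E|\tilde\phi(x)/h|^{5/2}<\infty$ and $\mathbb E\int_J(1-\tilde D)=O(h^2)$. Moreover,*
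$$(W_n,\tilde\phi(t_n)/h)\xrightarrow{d}(\sqrt{c(t)}\,W,a^*).$$

*Proof.* Suppose that $\tilde F(x)>\theta=F_0(x)+ah$, with $a\ge1$. The points $v=\tilde F^{-1}(\theta)$ and $y=F_0^{-1}(\theta)$ lie in $J$, and $y-v\ge ah/C$. From $\tilde D(y)\le\tilde D(v)$ we get
$$\mathbb P_n\{Z(v)-Z(y)\}\ge\int_v^yc\,(\theta-F_0)\ge(y-v)^2/C.$$
By (9.7), applied on dyadic shells around $y$, this has probability $O(a^{-3})$. The lower tail is similar, and the moment bound follows. Next,
$$\int_J(1-\tilde D)\,dF_0=\int\tilde D\,d\tilde\phi=\mathbb P_nR_{\tilde F}-\int c\tilde\phi^2,$$
and (9.8) gives the second assertion.

Finally take $\theta=\tilde F(t_n)$. With probability tending to one, $x_-=\inf\{\tilde F\ge\theta\}$ and $x_+=\inf\{\tilde F>\theta\}$ lie in $J$ and $\tilde D(x_\pm)=1$. Apply parts 3 and 2 of Lemma 9.4 with $\mathcal R=0$. $\square$

### 9.4. Proof of Theorems 4.1 and 5.1

Put $\theta_0=F_0(t)$ and $\hat\theta=\hat F_n(t)$. By (C2) and (9.1), $\hat\theta\to\theta_0$ in probability. For each $\theta$ between $\theta_0$ and $\hat\theta$ choose a maximizer $F$ for $\Lambda_n(\theta)$. For $\theta=\hat\theta$ choose $\hat F_n$, so that $\lambda_\pm=1$. By concavity, $\ell_n(F)\ge\Lambda_n(\theta_0)\ge0$. So (C2) and (9.6) apply to all these $F$. The estimates below are uniform in $\theta$.

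*Step 1: the optimality inequalities are nearly equalities.* Let $\lambda(x)$ be $\lambda_-$ for $x<t$ and $\lambda_+$ for $x\ge t$. By Lemma 2.1, $\lambda\ge D_F$ and
$$\int(\lambda-D_F)\,dF_0=(\theta_0-\theta)(\lambda_--\lambda_+)+\mathbb P_n(1-p_0/p_F).$$
The first term on the right is nonpositive, because the supergradient points towards $\hat\theta$. The second is at most $\ell_n(F)$, because $1-1/u\le\log u$. Hence
$$\int|\lambda-D_F|\,dF_0=O_p(h^2).\tag{9.11}$$

*Step 2: the rescaled error tends weakly to zero.* Let $g$ be a $C^1$ function with compact support in $(0,M)\setminus\{t\}$. Then $\int\lambda g'=0$ and $|g'|\le Cf_0$, so (9.11) gives $\int D_Fg'=O_p(h^2)$. Insert (9.6) with $a=t$ and integrate by parts. The empirical term is $O_p(n^{-1/2})$, so
$$\langle\psi_g,\phi\rangle=o_p(h),\qquad \psi_g=cg+\int g(x)K(x,\cdot)\,dx.$$
An element of $L_2$ orthogonal to all $\psi_g$ solves $c\psi+K\psi=0$. By (C4), the linear space of functions $\psi_g$ is therefore dense. Since $\|\phi\|=O_p(h)$, we get $\langle\psi,\phi\rangle=o_p(h)$, uniformly for $\psi$ in any compact subset of $L_2$. By (C3),
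$$\sup_{x\in J}|K\phi(x)|=o_p(h)\tag{9.12}$$
for every closed interval $J\subset(0,M)$.

*Step 3: the profile likelihood.* Let $t$ be interior to $J$, and take $t_n=t$. Let $x_-$ be the largest support point of $F_-$ and $x_+$ the smallest of $F_+$. As $\|\phi\|_\infty=o_p(1)$, both lie in $J$ with probability tending to one. By Lemma 2.1, (9.6) and (9.12), part 3 of Lemma 9.4 applies with a small family of remainders. Thus
$$\lambda_--\lambda_+=h^2\,\Xi_n((\theta-\theta_0)/h,\mathcal R_\theta).\tag{9.13}$$

At $\theta=\hat\theta$ the left side is zero. So $\hat a=(\hat\theta-\theta_0)/h$ converges to $a^*$, jointly with $W_n$. The same holds for $\tilde\phi(t)/h$, and $a^*$ is a function of $W$. Hence $\hat a-\tilde\phi(t)/h=o_p(1)$. With (9.10), this proves Theorem 4.1.

A concave function is the integral of its supergradients. Since $nh^3=1$, (9.13) and Lemma 9.4 give
$$2n\{\Lambda_n(\hat\theta)-\Lambda_n(\theta_0)\}=2\int_0^{\hat a}\Xi_n(a,0)\,da+o_p(1)\ \xrightarrow{d}\ 2\int_0^{a^*}\Xi(a)\,da.$$
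This law is the same in all models satisfying our conditions. By Section 9.6, uniform deconvolution with $E\equiv M=1$ is such a model, and it is a current status model [8, Section 2.1]. So the law is that of $\mathbb D$. $\square$

### 9.5. Proof of Theorem 6.1

Put
$$K_r(x,x')=r^{-2}N([x,x+r]\times[x',x'+r]),\qquad g^r(x)=r^{-1}\int_{x-r}^xg.$$
The kernel $K_r$ is symmetric, and by (6.1),
$$|K_r|\le C/r,\qquad\int|K_r(x,x')|\,dx'\le C,\qquad\rho(r)=r\iint K_r^2.\tag{9.14}$$
For a given $J$, let $\psi=\hat\phi-\tilde\phi$ and $Q=D_{\hat F_n}-\tilde D$. As in Step 1 above, $\int(1-D_{\hat F_n})\,dF_0\le\ell_n(\hat F_n)$. So (6.3), Lemma 9.5 and (9.6) give
$$\mathbb E\int_J|Q|=O(h^2),\qquad Q(b)-Q(a)=\int_a^b(c\psi+K\hat\phi)+o_p(1)\,h(h+|b-a|).\tag{9.15}$$

**Sufficiency.** Let $\rho(r)\to0$. Let $J_0$ be a closed interval in the interior of $J$. Let $\chi$ be smooth, with $1_{J_0}\le\chi\le1$ and support in the interior of $J$. Put $g=\chi\psi$.

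On $J$ we have $Q\ge0$ on the support of $\hat F_n$ and $Q\le0$ on that of the restriction of $\tilde F$. So $Q\,d\psi$ is a nonnegative measure. Since $\|\psi\|_\infty=o_p(1)$,
$$\int Q\,dg\ge\int Q\chi'\psi=o_p(h^2).$$
Couple the positive and negative parts of $dg$ by their quantiles, and apply (9.15). Their mass is bounded, and the total distance transported is $\int|g|=O_p(h)$. Therefore
$$\int Q\,dg=-\langle g,c\psi+K\hat\phi\rangle+o_p(h^2).$$
Now $\hat\phi=g+\chi\tilde\phi+(1-\chi)\hat\phi$ and $g^2\le g\psi$. So (6.2) yields
$$\|g\|^2\le C|\langle g,K(\chi\tilde\phi)\rangle|+C\|g\|\,\|\hat\phi1_{J_0^c}\|+o_p(h^2).\tag{9.16}$$

We show that the first term on the right is $o_p(h^2)$. Take $r=\tau h$, with $0<\tau<1$ fixed. By (9.3), replacing $g$ and $\chi\tilde\phi$ by $g^r$ and $(\chi\tilde\phi)^r$ changes it by $\sqrt\tau\,O_p(h^2)$, uniformly in $\tau$. It is thus enough to prove that
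$$\mathbb E\int\Bigl\{\int K_r(x,v)\chi(v)\tilde\phi(v)\,dv\Bigr\}^2dx=o(h^2).\tag{9.17}$$

For an integer $m$, call $v$ and $v'$ *linked* if $|v-v'|\le2mh$ or
$$|N|([v-mh,v+mh]\times[v'-mh,v'+mh])>h/m.$$
By (6.1) and Markov's inequality, the points linked to $v$ have measure at most $Cm^3h$.

Given $\delta>0$, there is an $m$ such that $|\mathbb E\tilde\phi(v)\tilde\phi(v')|\le\delta h^2$ for all $n\ge m$ and all unlinked $v,v'$ in the support of $\chi$. Otherwise we could take a convergent sequence of counterexamples with $m\to\infty$. The two processes $W_n$, centered at $v$ and $v'$, would converge jointly to independent Brownian motions. Lemma 9.5 and $\mathbb Ea^*=0$ would then give a contradiction.

By (9.14), unlinked pairs contribute at most $C\delta h^2$ to (9.17). For linked pairs use
$$2|K_r(x,v)K_r(x,v')|\le K_r(x,v)^2+K_r(x,v')^2.$$
They contribute at most $Cm^3h^3\iint K_r^2=Cm^3h^2\rho(r)/\tau=o(h^2)$. This proves (9.17).

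From (9.16) we now get
$$\|\psi1_{J_0}\|\le C\|\hat\phi1_{J_0^c}\|+o_p(h),$$
where $C$ does not depend on $J_0$ or $J$. For a given interval $J'\subset J_0$, Lemma 9.5 shows that $(\tilde F_{n,J}-\tilde F_{n,J'})/h$ tends to zero in probability at each interior point of $J'$. By the moment bound, it does so in $L_2(J')$. Taking $J_0$ large and using (6.3) gives statement 1 for $J'$.

**Necessity.** We need one property of $a^*$.

**Lemma 9.6.** *There is a probability density $\pi_t$ on $\mathbb R$ such that*
$$\mathbb E\Bigl\{a^*\sqrt{c(t)}\int\nu\,dW\Bigr\}=\int\nu\,\pi_t,\qquad\nu\in L_2(\mathbb R).$$
*It is a fixed density, rescaled by the factor $\sigma$.*

*Proof.* The Riesz theorem gives $\pi_t\in L_2$, and Brownian scaling gives its dependence on $t$. Let $0\le\nu\le1$ have compact support. Let $a_s^*$ be the zero obtained when $sc(t)\int_0^z\nu$ is added to $\mathbb X(z)$. By the Cameron–Martin formula, $\int\nu\pi_t$ is the derivative of $\mathbb Ea_s^*$ at $s=0$.

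For $s>0$ the new function $\Xi_s$ satisfies $\Xi(a)\le\Xi_s(a)\le\Xi(a-s)$. So $a^*\le a_s^*\le a^*+s$, which gives $\pi_t\ge0$ and $\int\pi_t\le1$.

Now let $\nu=1_{[-m,m]}$. If all minimizers of $\mathbb X(z)-a^*c(t)z$ lie in $(-m,m)$, then $a_s^*=a^*+s$ for small $s$. The probability of this event tends to one with $m$. Hence $\int\pi_t=1$. $\square$

Assume statement 1. Fix a closed interval $J_1\subset(0,M)$ and $L\ge2$. Let $r\downarrow0$ and $n=\lceil(L/r)^3\rceil$, so that $r/h\to L$. The constants $C$ below may depend on $J_1$, but not on $L$. For $x\in J_1$ put
$$\kappa_x=r^{-1/2}K1_{[x,x+r]},\qquad U_x=\sqrt n\,\langle\kappa_x,\hat\phi\rangle.$$
We show that $U_x$ is small, and then recover $\rho(r)$ from its covariance with a suitable linear statistic.

*Step 1: $U_x$ is small.* By (6.3),
$$\mathbb E\int_{J_1}U_x^2\,dx\le Cnr\,\mathbb E\|\hat\phi\|^2\le CL.$$
Apply (9.15) with $[a,b]=[x,x+r]$, on a fixed interval containing $J_1$ in its interior. On that interval $\psi$ has norm $o_p(h)$ by assumption. The last display supplies uniform integrability, and we obtain
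$$\limsup\mathbb E\int_{J_1}|U_x|\,dx\le CL^{-1/2}.\tag{9.18}$$

*Step 2: the linear statistic.* By (6.3), choose $J$, with $J_1$ in its interior, such that $\mathbb E\|\hat\phi1_{J^c}\|^2\le h^2/L^2$ eventually. Define
$$v_x=\bigl(r^{1/2}K_r(x,\cdot)1_{J_1}\bigr)^r.$$
This function vanishes at distance more than $r$ from $J_1$. By (9.14),
$$\|v_x\|\le C,\quad|v_x|\le Cr^{-1/2},\quad|v_x'|\le Cr^{-3/2},\quad\langle\kappa_x,v_x\rangle=r\int_{J_1}K_r(x,x')^2\,dx'.\tag{9.19}$$

Partition $J$ into equal cells with length of order $h/\log n$. By (6.2), there is a step function $b_x$ on this partition, zero outside $J$, such that $cb_x+Kb_x-cv_x$ integrates to zero over each cell. Taking the inner product with $b_x$ gives $\|b_x\|\le C$ and $\langle b_x,cb_x+Kb_x\rangle\le C$. So
$$\xi_x=\sqrt n\,\mathbb P_n\int Z\,db_x$$
is centered, with variance at most $C$. By part 4 of Definition 3.1,
$$P\Bigl(\int Z\,db_x\Bigr)^4=O(\log n/h)=o(n).$$
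Hence $\xi_x$ has bounded fourth moments and satisfies Lyapunov's condition, uniformly in $x$.

Split according to whether $|\xi_x|\le L^{1/4}$. On the first part use (9.18). On the second use the Cauchy–Schwarz inequality and the normal limit of $\xi_x$. This gives
$$\limsup\mathbb E\int_{J_1}|U_x\xi_x|\,dx\le CL^{-1/4}.$$

We now replace $\hat\phi$ by $\tilde\phi=\tilde F_{n,J}-F_0$ in $U_x$. The error is at most
$$C\sqrt L\,\mathbb E\Bigl\{h^{-1}\|\hat\phi-\tilde\phi\|\Bigl(\int_{J_1}\xi_x^2\,dx\Bigr)^{1/2}\Bigr\}.$$
The part from $J$ tends to zero, by statement 1 and the moment bounds. The part from $J^c$ is at most $CL^{-1/2}$. Therefore
$$\limsup\int_{J_1}\bigl\langle\kappa_x,\sqrt n\,\mathbb E(\tilde\phi\,\xi_x)\bigr\rangle\,dx\le CL^{-1/4}.\tag{9.20}$$

*Step 3: the covariance.* Take $x=x_n\in J_1$ and $t_n\to t$ in the interior of $J$. By (9.19), along a subsequence $h^{1/2}v_x(t_n+hz)$ converges locally uniformly to a function $\nu\in L_2$, with $|\nu|\le CL^{-1/2}$ and $|\nu'|\le CL^{-3/2}$. If $t\notin J_1$, then $\nu=0$. By (4.1),
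$$\mathbb EW_n(z)\xi_x=h^{-1/2}\int_{t_n}^{t_n+hz}(cb_x+Kb_x)\longrightarrow c(t)\int_0^z\nu,$$
since the two incomplete cells contribute $O((\log n)^{-1/2})$.

In any joint limit with $W_n$, the statistic $\xi_x$ therefore becomes $\sqrt{c(t)}\int\nu\,dW$ plus a centered normal variable independent of $W$. By Lemmas 9.5 and 9.6,
$$h^{-1}\mathbb E\tilde\phi(t_n)\xi_x\to\int\nu\,\pi_t .$$
This limit differs from $\nu(0)$ by at most $L^{-1/2}\delta_L$, where
$$\delta_L=C\sup_{t\in J_1}\int\min(1,|z|/L)\,\pi_t(z)\,dz\to0\qquad(L\to\infty).$$
Since the sequences were arbitrary,
$$|\sqrt n\,\mathbb E\tilde\phi(t)\xi_x-v_x(t)|\le r^{-1/2}\{\delta_L+o(1)\},$$
uniformly for $x\in J_1$ and $t$ in compact subsets of the interior of $J$. For fixed $L$ and $J$, the left side is $O(r^{-1/2})$ on all of $J$, and it is zero outside $J$. Also, by (6.1),
$$\int_{J_1}\!\int_B|\kappa_x(t)|\,dt\,dx\le C\sqrt r\,|B|.$$
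So small neighborhoods of the endpoints of $J$ are negligible, and (9.19) and (9.20) give
$$\limsup_{r\downarrow0}\ r\iint_{J_1\times J_1}K_r^2\le C(L^{-1/4}+\delta_L).$$
The left side does not depend on $L$, so it is zero. By (9.14), the rest of $\rho(r)$ is at most $C(M+r-|J_1|)$. Letting $J_1$ increase to $(0,M)$ proves statement 2. $\square$

### 9.6. Proof of Theorems 7.1 and 7.2

Let $\Delta_F(e,s)$ be the $F$-measure of $[s-e,s]$, and let $\omega(e,s)=\max_{x\in[0,M]}k(e,s|x)$. The Lipschitz condition and $e\ge\varepsilon$ give, uniformly in $e$,
$$p_F\asymp\omega\Delta_F,\qquad\omega\le C,\qquad\int\omega\,ds\le C.$$
Extend functions on $[0,M]$ by zero, and define
$$T\psi(e,s)=q_e(0)\psi(s)-q_e(e)\psi(s-e)+\int_0^eq_e'(u)\psi(s-u)\,du.$$
The middle term is absent for $e=\infty$. Integration by parts gives $p_F-p_{F'}=T(F-F')$, with a left limit in the middle term. Furthermore,
$$|T\psi|\le C\omega\Bigl\{|\psi(s)|+|\psi(s-e)|+\int_{s-e}^s|\psi|\Bigr\}.\tag{9.21}$$
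For $F\in\bar{\mathcal F}$ and $x\in[s-e,s]\cap[0,M]$,
$$\min\{F(x),1-F(x-)\}\le C\Delta_F(e,s).\tag{9.22}$$
This is clear if the interval contains $0$ or $M$. Otherwise it lies in $(0,M)$ and has length at least $\varepsilon$, so $\Delta_F\ge\Delta_{F_0}/2\ge1/C$.

*Condition (C1).* Let $G$ be the set where $[s-e,s]$ meets $J$. On $G$, (9.22) gives $\Delta_{F_0}\ge1/C$. So $Z$ is uniformly bounded, and uniformly Lipschitz apart from jumps at $s-e$ and $s$. These jump locations have bounded densities on $[0,M]$. Together with (9.21), this gives all parts of Definition 3.1.

*Stability.* On a set of $e$ of positive probability, $q_e(0)\ge1/C$. Give $L_2[0,M]$ the norm $\|\psi(s)\exp(-\gamma s)\|$. The last two terms of $T$ then have operator norm at most $C\exp(-\gamma\varepsilon)+C/\gamma$. Taking $\gamma$ large, we obtain
$$\|\psi\|^2\le C\int(T\psi)^2\,d\mu.\tag{9.23}$$
As the densities $p_F$ are uniformly bounded, $\|\phi\|\le CH(p_F,p_0)$.

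*Entropy.* Bounded monotone functions have $L_2$ bracketing entropy $O(1/\delta)$ [15, Theorem 2.7.5]. So $\bar{\mathcal F}$ splits into $\exp(C/\delta)$ classes with the following property. Within a class, the functions $\sqrt F$ differ by at most a function $b$ with $\|b\|\le\delta$, and so do the functions $\sqrt{1-F}$ and the left limits of both. For $F,F'$ in one class, with average $\bar F$,
$$|F-F'|\le2b\min(\bar F,1-\bar F)^{1/2}.$$
By (9.21) and (9.22),
$$|\sqrt{p_F}-\sqrt{p_{F'}}|\le C\sqrt\omega\,\Bigl\{b(s)+b(s-e)+\int b\Bigr\}.$$
The right side has $L_2(\mu)$-norm $O(\delta)$. So Theorem 3.1(a) applies, for any $F_E$.

*Covariance.* We have $Z(a)-Z(b)=T1_{[a,b)}/p_0$. Multiplying out $\int T\psi_1\,T\psi_2/p_0\,d\mu$ gives (4.1), with $c$ as in (7.1) and $N=N_1+N_2$.

The measure $N_1$ comes from the product of the first two terms of $T$. It is the image of
$$-\frac{q_e(0)q_e(e)}{p_0(e,x+e)}\,dx\,dF_E(e),\qquad0<x<M-e,\tag{9.24}$$
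under $(x,e)\mapsto(x,x+e)$, plus its mirror image. The fraction is bounded.

The measure $N_2$ comes from the terms containing $q_e'$. Put $q_e'=0$ outside $[0,e]$, and
$$A_e(x,x')=\frac{q_e(0)q_e'(x-x')}{p_0(e,x)}-\frac{q_e(e)q_e'(x+e-x')}{p_0(e,x+e)}.$$
Then $N_2$ has density
$$K_2(x,x')=\int\Bigl\{A_e(x,x')+A_e(x',x)+\int\frac{q_e'(s-x)q_e'(s-x')}{p_0(e,s)}\,ds\Bigr\}\,dF_E(e).$$
Let $w=\min(F_0,1-F_0)$, or $w=F_0$ if $E=\infty$ almost surely. In every term both $x$ and $x'$ lie in the observed interval. So (9.22), and $p_0\asymp\omega\Delta_{F_0}$, give
$$|K_2(x,x')|\le\frac C{\max\{w(x),w(x')\}},\qquad c(x)\ge\frac1{Cw(x)}.\tag{9.25}$$

Under the assumption of Theorem 7.1, let $f_E$ be the density of $E$ on $(0,M)$. Then $N_1$ has a density bounded by $Cf_E(|x-x'|)$. Continuity of $c$, and (C3), follow from continuity of $p_0(e,\cdot)$, continuity of translation in $L_2$, and dominated convergence.

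*Condition (C4).* Let $c\psi+K\psi=0$ with $\psi\in L_2$, and put $\Phi(\tau)=\int|\psi|/\max(\tau,w)$ for $\tau>0$. By (9.25),
$$|\psi(x)|\le Cw(x)\{1+\Phi(w(x))\}.$$
Since $\Phi(\tau)$ is nonincreasing and $\tau\Phi(\tau)$ is nondecreasing, it follows that
$$|\psi|/\max(\tau,w)\le C\{1+\Phi(\tau)\}.$$
Integrate this over neighborhoods of $0$ and $M$ of total length at most $1/(2C)$. Elsewhere $w$ is bounded below. We get $\Phi(\tau)\le\frac12\Phi(\tau)+C'$, with $C'$ independent of $\tau$.

So $\Phi$ is bounded, and $|\psi|\le Cw$. By (9.21) and (9.22), the integrals in
$$0=\langle\psi,c\psi+K\psi\rangle=\int(T\psi)^2/p_0\,d\mu$$
then converge absolutely. Now (9.23) gives $\psi=0$. This proves Theorem 7.1.

*Theorem 7.2.* Here $N=N_1$, and the fraction in (9.24) is bounded above and away from zero. So (6.1) holds, and $N$ vanishes near the diagonal. Condition (6.2) follows from (9.23). The first part of (6.3) follows from (9.9).

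For $s<\varepsilon$ we have $p_F(e,s)=F(s)/e$. Hence, for small $\delta$,
$$\int_0^\delta\hat\phi^2\le C\{\hat F_n(\delta)+F_0(\delta)\}\,H^2(p_{(\hat F_n+F_0)/2},p_0).$$
By (9.9), the expectation is at most $Ch^2\{F_0(\delta)+o(1)\}$. The endpoint $M$ is symmetric. So (6.3) holds, and Theorem 6.1 applies.

If $F_E$ has no atom in $(0,M)$, then (9.14) and (9.24) give
$$\rho(r)\le Cr\sup|K_r|\le C\sup_e\Pr(E<M,\ |E-e|\le r)\to0.$$
If it has an atom at $e_0\in(0,M)$, then $|K_r(x,x')|\ge1/(Cr)$ for $0<x<M-e_0-2r$ and $|x'-x-e_0|\le r/2$, because $N$ has constant sign. So $\liminf\rho(r)>0$. $\square$

### 9.7. Proof of Theorem 7.3

Let $\mu$ be Wiener measure, so that
$$k_x=k(y|x)=\exp\{\beta(y_M-y_x)-\beta^2(M-x)/2\}.$$
Under $\mu$, the variables $\sup_xk_x$, $1/p_0$ and the Hölder norm of order $1/3$ of $x\mapsto k_x$ have all moments. In reversed time, $k_x$ is a martingale with quadratic variation $\beta^2k_x^2\,dx$. The Burkholder–Davis–Gundy and Hölder inequalities give
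$$P\operatorname{osc}(Z;[a,b])^m\le C(b-a)^{m/2},\qquad P\Bigl(\int Z\,d\psi\Bigr)^4\le C\|\psi\|^4.$$
So $[0,M]$ is regular, with $p=3$ and $G$ the whole space.

Put $\alpha_v(x)=\exp\{\beta^2(M-\max(v,x))\}$. By the Cameron–Martin formula,
$$PZ(x)Z(x')=\alpha_x(x')\int\frac{d\mu}{\Pi(x,x')},\qquad\Pi(x,x')=\int k_v\,\alpha_v(x)\alpha_v(x')\,dF_0(v).$$
The derivatives $\Pi_x$, $\Pi_{x'}$ and $\Pi_{xx'}$ are continuous and bounded by $C\Pi$. So the $\mu$-integral has continuous derivatives of the same orders. The only singular term in the mixed derivative of $PZ(x)Z(x')$ therefore comes from the kink of $\alpha_x(x')$ on the diagonal. This gives (4.1) on the closed interval, with $c(x)=\beta^2PZ(x)^2$ and with $K$ bounded and continuous off the diagonal. In particular (C3) holds.

Finally, let $\psi$ be a difference of two distribution functions, and let $I=\int\psi\,dY$. Then
$$P\Bigl(I\int Z\,d\psi\Bigr)=\beta\|\psi\|^2,\qquad PI^2\le C\|\psi\|^2.$$
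By the Cauchy–Schwarz inequality, $\|\psi\|^2\le C\,P(\int Z\,d\psi)^2$. This gives condition (b) of Theorem 3.1. It also gives (C4), since $c+K$ is bounded and multiples of such $\psi$ are dense in $L_2$. $\square$
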